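\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Pdn}{\mathcal{P}_{d,n}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singular Radon transforms on nilpotent groups]{Singular Radon transforms on nilpotent groups: the sharp dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

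\subjclass[2020]{Primary 42B20; Secondary 42B25, 43A80}

\begin{abstract}
Let $G$ be a nilpotent Lie group of step $s$ and let $\gamma:\re^n\to G$ be a polynomial map of degree at most $d$. For $1<p<\infty$ and $\Omega$ of mean value zero on $S^{n-1}$ we show that
$$\bigg\|\sup_{\epsilon<R}\Big|\int_{\epsilon<|t|<R}f(x\gamma(t))\frac{\Omega(t/|t|)}{|t|^n}dt\Big|\bigg\|_{p}\leq C_{n,s,p}\log d\,(\|\Omega\|_{L\log L}+1)\|f\|_p,$$
and that the maximal function along $\gamma$ has norm at most $C_{n,s,p}(\log d)^{1/p}$. The constants do not depend on the dimension of $G$, and both rates are optimal. This gives the sharp form of a theorem of Ricci and Stein, and extends an oscillatory integral estimate of Papadimitrakis and Parissis from characters of $\re$ to unitary representations of nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, simply connected nilpotent Lie group of step at most $s$, with Lie algebra $\mathfrak g$. We write $\Pdn(G)$ for the set of maps $\gamma=\exp\circ P$, where $P:\re^n\to\mathfrak g$ is a polynomial of degree at most $d$. Given a kernel $K(t)=\Omega(t/|t|)/|t|^n$, the singular Radon transform along $\gamma$ and its maximal truncation are
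$$T_{\epsilon,R}f(x)=\int_{\epsilon<|t|<R}f(x\gamma(t))K(t)\,dt,\qquad T_*f=\sup_{0<\epsilon<R}|T_{\epsilon,R}f|,$$
and the maximal function along $\gamma$ is
$$Mf(x)=\sup_{r>0}r^{-n}\int_{|t|<r}|f(x\gamma(t))|\,dt.$$

For abelian $G$, the $L^2$ theory of $T_{\epsilon,R}$ is the theory of the oscillatory integrals $\int e^{iP}K$, with $P$ a real polynomial. These were bounded in terms of $d$ by Stein and Wainger \cite{SW} for $n=1$ and by Stein \cite{S} for all $n$. Parissis \cite{P} found that the correct order for $n=1$ is $\log d$, and Papadimitrakis and Parissis \cite{PP} obtained
\begin{equation}\label{e.pp}
\bigg|p.v.\int_{\re^n}e^{iP(t)}K(t)\,dt\bigg|\leq C\log d\,(\|\Omega\|_{L\log L(S^{n-1})}+1)
\end{equation}
for $\Omega$ of mean value zero. Parissis \cite{P2} also bounded the $L^2$ norm of $M$ along the moment curve by $C\log d$. For the related polynomial Carleson operator, a bound linear in $d$ appears in \cite{FK}.

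On noncommutative groups the $L^p$ theory is due to Christ \cite{Ch} and to Ricci and Stein \cite{RS}; see also \cite{CNSW}, and \cite{T,Sa} for rough kernels on homogeneous groups. The method is to convolve a measure on the surface with itself and its reflection until it becomes absolutely continuous. This takes at least $\dim G/n$ factors, and the free group to which the problem lifts has dimension a power of $d$. Our result is that the logarithmic bound nevertheless holds on all these groups, and on every $L^p$.

\begin{theorem}\label{main}
Let $1<p<\infty$, $d\geq2$ and $\gamma\in\Pdn(G)$, and let $\Omega$ have mean value zero on $S^{n-1}$. Then
\begin{align}
\|T_*f\|_{L^p(G)}&\leq C_{n,s,p}\log d\,(\|\Omega\|_{L\log L(S^{n-1})}+1)\|f\|_{L^p(G)},\label{e.T}\\
\|Mf\|_{L^p(G)}&\leq C_{n,s,p}(\log d)^{1/p}\|f\|_{L^p(G)}.\label{e.M}
\end{align}
For $n=1$, neither rate can be improved for any $p$ or any $G\neq\{e\}$.
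\end{theorem}

Since $G$ is amenable, the case $p=2$ gives a noncommutative form of \eqref{e.pp}.

\begin{corollary}
For every unitary representation $\pi$ of $G$ and all $0<\epsilon<R$,
$$\bigg\|\int_{\epsilon<|t|<R}\pi(\gamma(t))K(t)\,dt\bigg\|\leq C_{n,s}\log d\,(\|\Omega\|_{L\log L(S^{n-1})}+1).$$
\end{corollary}

\begin{remark}
By transference \cite{Ca,CoW}, Theorem \ref{main} holds for every measure preserving action of $G$. The bound in \eqref{e.T} also holds on $L^p(\re^m)$, uniformly in $m$, for
$$f\mapsto\int_{\epsilon<|t|<R}e^{i\Phi(x,t)}f(x+P(t))K(t)\,dt,$$
where $P$ and $\Phi$ are real polynomials of degree at most $d$ in $t$, and $\Phi$ has degree less than $s$ in $x$. Indeed, translations and modulations of degree less than $s$ generate a group of step $s$.

We do not determine the dependence on $s$, so phases of unbounded degree in $x$ are not covered. Our constants also depend on $n$, whereas that of \cite{PP} does not.
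\end{remark}

In place of convolution powers we use the following inequality. It involves neither smoothness nor the dimension of the group. Brackets are nested to the left, so that $[u_1,u_2,u_3]=[[u_1,u_2],u_3]$.

\begin{lemma}[The commutator lemma]\label{commutator}
Let $G$ have step at most $j$, where $j\geq2$. Let $\xi\in\mathfrak g^*$, and let $\pi$ be a unitary representation with $\pi(\exp z)=e^{i\xi(z)}I$ for $z$ in the span of the brackets of length $j$. Let $(a,Y)$ be a random element of $\mathbb C\times\mathfrak g$ with $|a|\leq1$. Let $u_1,\dots,u_{j-1}$ be independent copies of $Y_1-Y_2-Y_3+Y_4$, where the $Y_i$ are independent copies of $Y$. Then
$$\big\|\E\,a\,\pi(\exp Y)\big\|^{3\cdot2^j}\leq\E_{u}\Big|\E_Y\,e^{i\xi([u_1,\dots,u_{j-1},Y])}\Big|^2.$$
\end{lemma}

The closest earlier idea known to us is the path swapping of Diaconis and Hough \cite{DH}, developed in \cite{H,BB}. There the Cauchy--Schwarz inequality extracts commutators from the characteristic function of a long random product. For discrete averages on groups of arbitrary step, see \cite{N}.

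We combine Lemma \ref{commutator} with the grouping of monomials into dyadic ranges of degree from \cite{P,PP}. For each central frequency this leaves $O(\log d)$ relevant scales, apart from the small scales at which the centre is invisible. At those scales a random choice of coordinates lowers the step of the group. The passage from $L^2$ to $L^p$ is made with entropy. Averaging along $\gamma$ cannot increase the entropy produced by a central Gaussian convolution, so this step costs no further power of $\log d$.

Section \ref{s.prelim} contains the reductions and the known results that we use. Lemma \ref{commutator} is proved in section \ref{s.comm}, the step is lowered in section \ref{s.centre}, and the entropy inequalities are in section \ref{s.entropy}. The upper bounds of Theorem \ref{main} are proved in section \ref{s.proof} and the lower bounds in section \ref{s.sharp}.

\begin{notation}
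The positive constants $C$ and $c$ depend only on $n$ and $s$, and may differ at each occurrence. The measure $\sigma$ on $S^{n-1}$ has mass one, and $\|\Omega\|_{L\log L}=\int|\Omega|(1+\log^+|\Omega|)d\sigma$. A measure $\mu$ on a group acts by $\mu f(x)=\int f(xy)d\mu(y)$. Throughout,
$$0<\beta\leq\tfrac12,\qquad \ell=\log(1+1/\beta)>1,$$
and $\cK$ is a finite interval of integers.
\end{notation}

\section{Preliminary results}\label{s.prelim}

\subsection*{Free groups}
For $0\leq j\leq s$ let $G_j$ be the free nilpotent Lie group of step $j$ with generators $X_\alpha$, where $\alpha$ runs over the multi-indices in $n$ variables with $1\leq|\alpha|\leq d$. The group $G_0$ is trivial. On each $G_j$ we set
$$\gamma(t)=\exp P(t),\qquad P(t)=\sum_\alpha t^\alpha X_\alpha.$$
It is enough to prove \eqref{e.T} and \eqref{e.M} for this map on $G_s$. Indeed, if $\gamma_0\in\Pdn(G)$, then $\log(\gamma_0(0)^{-1}\gamma_0(t))$ is a polynomial of degree at most $sd$ without constant term. After replacing $d$ by $sd$, there is thus a homomorphism $G_s\to G$ taking $\gamma$ to $\gamma_0(0)^{-1}\gamma_0$, and the transference principle \cite{Ca,CoW} applies.

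Let $j\geq1$. The group $G_j$ has dilations $\delta_rX_\alpha=r^{|\alpha|}X_\alpha$. A \emph{word} is a tuple $w=(\alpha_1,\dots,\alpha_j)$, and its \emph{weight} is $|w|=\sum|\alpha_i|$. At most $(D+1)^{ns}$ words have weight at most $D$. The brackets $X_w=[X_{\alpha_1},\dots,X_{\alpha_j}]$ span the Lie algebra of a central subgroup $Z$, and $G_j/Z=G_{j-1}$. We identify $Z$ with its Lie algebra, write $y\mapsto\bar y$ for the quotient map, and put $\xi_w=\xi(X_w)$ for $\xi\in Z^*$.

\begin{lemma}\label{norm}
There is a continuous function $|\cdot|\geq0$ on $G_j$, vanishing only at $e$, such that $|y^{-1}|=|y|$, $|yy'|\leq|y|+|y'|$, $|\delta_ry|=r|y|$, and
$$|\gamma(t)|\leq Cd|t|,\qquad |\xi(z)|\leq\sum_w|z|^{|w|}|\xi_w|\quad(z\in Z).$$
\end{lemma}

\begin{proof}
Realize $G_j$ in the free associative algebra on the $X_\alpha$, modulo monomials with more than $j$ factors. Let $\|y\|_D$ be the sum of the moduli of the coefficients of weight $D$ in $y$, and let $N(y)=\max_{1\leq D\leq jd}(D!\,\|y\|_D)^{1/D}$. The binomial theorem shows that $N$ is subadditive. Set $|y|=\max(N(y),N(y^{-1}))$. The first estimate follows from $\|\gamma(t)^{\pm1}\|_D\leq C^D|t|^D$. If $z=\sum_wz_wX_{\alpha_1}\cdots X_{\alpha_j}$ lies in $Z$, then $\exp z=1+z$, so $|z_w|\leq|z|^{|w|}$. The Dynkin--Specht--Wever identity $jz=\sum_wz_wX_w$ gives the second estimate.
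\end{proof}

\subsection*{The measures}
Fix $\rho\geq2$, a probability density $\omega\leq\rho$ on $S^{n-1}$, and a real function $a$ on $S^{n-1}$ with $|a|\leq1$. Our constants will not depend on these choices. For $k\in\mathbb Z$ define
$$\mu_kf(x)=\frac1{\log\rho}\int_{\rho^{k-1}}^{\rho^k}\int_{S^{n-1}}f(x\gamma(r\theta))\,\omega(\theta)\,d\sigma(\theta)\frac{dr}r,$$
and define $\nu_k$ in the same way with $a\omega$ in place of $\omega$. Adapting the ratio $\rho$ to the size of the kernel is a device from \cite{AP}. No cancellation is assumed before section \ref{s.proof}, so statements about $\nu_k$ include $\mu_k$. They also hold for the adjoints, because the automorphism $X_\alpha\mapsto-X_\alpha$ takes $\gamma(t)$ to $\gamma(t)^{-1}$.

\subsection*{Analysis along the centre}
The induction on $j$ takes place on the groups $H=G_j\times\re^N$, with $N$ arbitrary. Let $V=Z\times\re^N$, with $Z$ trivial if $j=0$. For $j\geq1$, a measurable section $\varsigma:G_{j-1}\to G_j$ of the quotient map gives a measure preserving identification
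\begin{equation}\label{e.ident}
G_{j-1}\times V\ni(x,v)\longmapsto\varsigma(x)v\in H.
\end{equation}
For $\xi\in V^*$ let $f^\xi(x)=\int_Vf(\varsigma(x)v)e^{-i\xi(v)}dv$. The modulus $|f^\xi|$ does not depend on $\varsigma$. We write $\|f^\xi\|$ for the norm in $L^2(G_{j-1})$ and normalize $d\xi$ so that $\|f\|_2^2=\int\|f^\xi\|^2d\xi$. Right translation by $y\in G_j$ acts on $f^\xi$ through the unitary representation
\begin{equation}\label{e.rep}
\pi_\xi(y)F(x)=e^{i\xi(\zeta(x,y))}F(x\bar y),\qquad\zeta(x,y)=\varsigma(x\bar y)^{-1}\varsigma(x)y\in Z.
\end{equation}
In particular $\pi_\xi(z)=e^{i\xi(z)}I$ for $z\in Z$.

By a \emph{form} we mean a nonnegative quadratic form $q$ on $V^*$. Let $\Gamma_q$ be the Gaussian probability measure on $V$ with Fourier transform $e^{-q}$. It is symmetric, it commutes with all translations of $H$, and $\Gamma_q\Gamma_{q'}=\Gamma_{q+q'}$.

Given forms $0=q_0\leq q_1\leq\dots\leq q_I$, let $x_I$ be distributed according to Haar measure on $H$ and put
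\begin{equation}\label{e.walk}
x_{i-1}=x_iv_i,\qquad\text{the $v_i$ being independent with laws $\Gamma_{q_i-q_{i-1}}$.}
\end{equation}
On this $\sigma$-finite space each $x_i$ is Haar distributed, and $\Gamma_{q_i}g(x_i)$, $i=I,\dots,0$, is a martingale. The conditional expectation of $\Gamma_{q_i}g(x_i)$ given $x_0$ is $\Gamma_{2q_i}g(x_0)$. Doob's inequality therefore yields Rota's inequality \cite{R}: for every increasing sequence of forms,
\begin{equation}\label{e.rota}
\big\|\sup_k\Gamma_{q_k}|g|\big\|_p\leq\frac p{p-1}\|g\|_p.
\end{equation}

\subsection*{Two scalar estimates}
We use van der Corput's lemma in the following form \cite[p.~334]{S1}: if $\phi'$ is monotone and $|\phi'|\geq\lambda$ on an interval, then over that interval $|\int e^{i\phi}\psi|\leq C\lambda^{-1}(\|\psi\|_\infty+\|\psi'\|_1)$.

Next, if a real polynomial $\psi$ on $\re^m$ has degree at most $D$ and a coefficient of modulus at least $\lambda$, then
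\begin{equation}\label{e.sublevel}
|\{x\in[-1,1]^m:|\psi(x)|\leq u\}|\leq C_m(u/\lambda)^{1/D}.
\end{equation}
With $\sup_{[-1,1]^m}|\psi|$ in place of $\lambda$, this is a case of the theorem of Carbery and Wright \cite{CW}. Markov's bound for the coefficients, applied in each variable, gives $\lambda\leq C_m^D\sup_{[-1,1]^m}|\psi|$.

\section{The commutator lemma}\label{s.comm}

\begin{proof}[Proof of Lemma \ref{commutator}]
A point of the unit disc is the midpoint of two points of the circle $\mathbb T$, so we may assume $|a|=1$. We work in the group $\mathbb T\times G$, whose elements act as the unitary operators $a\pi(y)$.

Let $\delta=\|\E\,a\pi(\exp Y)\|$ and let $U=(a',\exp Y')^{-1}(a,\exp Y)$, where the primes denote an independent copy. The operator $\Delta=\E U$ is positive and has norm $\delta^2$. Hence there is a sequence of unit vectors $f$ along which $\Delta f=\delta^2f+o(1)$.

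Take independent copies $U_1,U_1',U_2,U_2',\dots$ of $U$ and define
$$W_1(U)=U,\qquad A_i=W_i(U_i')^{-1}W_i(U_i),\qquad W_{i+1}(U)=A_i^{-1}U^{-1}A_iU.$$
Thus $W_i$ depends on the parameters $U_l,U_l'$ with $l<i$. Put
$$\epsilon_i=\E\,\|\E_UW_i(U)f\|.$$
Fix the parameters of $W_i$ and let $S=\E_UW_i(U)$. The mean of $A_i$ over $U_i,U_i'$ is $S^*S$. Consequently
\begin{align*}
\|S\Delta f\|^2&\leq\E_U\|SUf\|^2=\E_{U_i,U_i'}\E_U\langle U^{-1}A_iUf,f\rangle\\
&=\E_{U_i,U_i'}\langle\E_UW_{i+1}(U)f,A_i^{-1}f\rangle\leq\E_{U_i,U_i'}\|\E_UW_{i+1}(U)f\|.
\end{align*}
Averaging over the parameters gives $\epsilon_{i+1}\geq\delta^4\epsilon_i^2-o(1)$. Since $\epsilon_1=\delta^2+o(1)$, we obtain $\epsilon_j\geq\delta^{3\cdot2^j-4}-o(1)$.

It remains to compute $\epsilon_j$. Let $\log$ denote the logarithm of the $G$-component. By induction on $i$, modulo brackets of length greater than $i$,
$$\log W_i(U)\equiv[u_1,\dots,u_{i-1},Y-Y'],\qquad\log A_i\equiv[u_1,\dots,u_i],$$
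where $u_i$ is formed from the four copies of $Y$ in $U_i$ and $U_i'$. The $\mathbb T$-component of a commutator is $1$. So $W_j(U)$ acts as the scalar $e^{i\xi([u_1,\dots,u_{j-1},Y-Y'])}$, and $\epsilon_j$ equals the right hand side of the lemma. As $\delta\leq1$, the proof is complete.
\end{proof}

From here to the end of section \ref{s.centre} we work on $G_j$ with $1\leq j\leq s$.

\begin{lemma}\label{decay}
Let $D\geq1$ be an integer, and set
$$\lambda=\max_{|w|\leq D}\rho^{k|w|}|\xi_w|,\qquad\eta=\sum_{|w|>D}|w|\rho^{k|w|}|\xi_w|.$$
Then $\|\pi_\xi(\nu_k)\|\leq C\rho^C(1+\eta)\lambda^{-c/D}$.
\end{lemma}

\begin{proof}
Composing $\pi_\xi$ with a dilation, we may take $k=0$. We may also assume $\lambda\geq1$. For $\tau=(t_1,\dots,t_4)\in\re^{4n}$ let $p_\alpha(\tau)=t_1^\alpha-t_2^\alpha-t_3^\alpha+t_4^\alpha$. For $\mathbf t=(\tau_1,\dots,\tau_{j-1})$ let
$$\Phi(\mathbf t,t)=\sum_w\xi_w\,p_{\alpha_1}(\tau_1)\cdots p_{\alpha_{j-1}}(\tau_{j-1})\,t^{\alpha_j}.$$
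Give $r$ and $\theta$ the laws appearing in $\mu_0$, and let the $4(j-1)$ entries of $\mathbf t$ be independent copies of $r\theta$. Then
\begin{equation}\label{e.scalar}
\|\pi_\xi(\nu_0)\|^{3\cdot2^j}\leq\E_{\mathbf t,\theta}\bigg|\frac1{\log\rho}\int_{1/\rho}^1e^{i\Phi(\mathbf t,r\theta)}\frac{dr}r\bigg|.
\end{equation}
For $j\geq2$ this follows from Lemma \ref{commutator} with $Y=P(r\theta)$. For $j=1$ it holds because $\pi_\xi$ is a character.

Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ contains the words of weight at most $D$. The polynomial $\psi=t\cdot\nabla_t\Phi_1$ has degree at most $D$. Different words contribute different monomials, so $\psi$ has a coefficient of modulus at least $\lambda$. The law of $(\mathbf t,r\theta)$ has density at most $C\rho^C$ on a cube $[-1,1]^m$ with $m\leq4ns$. By \eqref{e.sublevel}, the set where $|\psi|\leq D\sqrt\lambda$ contributes at most $C\rho^C\lambda^{-1/(2D)}$ to \eqref{e.scalar}.

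For fixed $\mathbf t$ and $\theta$, the remaining values of $r$ form $O(D)$ intervals on which $\partial_r\Phi_1=\psi/r$ is monotone and has modulus at least $D\sqrt\lambda$. Since $|\partial_r\Phi_2|\leq C\eta$, the amplitude $e^{i\Phi_2}/r$ has supremum and variation at most $C\rho(1+\eta)$. By van der Corput's lemma these intervals contribute at most $C\rho(1+\eta)\lambda^{-1/2}$.
\end{proof}

Let $m_0$ be the least integer with $2^{m_0}\geq sd$. For $0\leq m\leq m_0$ define the forms
$$b^m_k(\xi)=\sum_{2^{m-1}<|w|\leq2^m}\rho^{2k|w|}\xi_w^2,\qquad B_k^m=\sum_{m'\geq m}b_k^{m'},\qquad B_k=B_k^0,$$
and let $B_k^{m_0+1}=0$. Call a sequence of forms $b=(b_k)_{k\in\mathbb Z}$ \emph{lacunary} if $b_{k+1}\geq2b_k$, and let $k(b,\xi)$ be the least $k$ with $b_k(\xi)\geq1$, or $+\infty$ if there is none. The sequences $b^m$ and $B$ are lacunary.

The next statement plays the part of the logarithmic measure lemma of \cite{PP}: each range of weights matters only near one scale.

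\begin{corollary}\label{layer}
There is an integer $1\leq J\leq C\ell$ such that for all $k$, $m$ and $\xi$,
$$\|\pi_\xi(\nu_k)\|\,e^{-B^{m+1}_{k+1}(\xi)}\min\big(1,b^m_{k-2J}(\xi)\big)\leq\beta\,2^{-c|k-J-k(b^m,\xi)|}.$$
\end{corollary}

\begin{proof}
If $k(b^m,\xi)=\infty$, the left side vanishes. Otherwise put $u=k-k(b^m,\xi)$. For $u<J$ the last factor on the left is at most $\rho^{u+1-2J}=\rho^{1-J-|u-J|}$, and the other two are at most $1$.

For $u\geq J$ apply Lemma \ref{decay} with $D=2^m$. We have $\eta^2\leq CB^{m+1}_{k+1}(\xi)$ by the Cauchy--Schwarz inequality. Also $b^m_{k+1}\geq\rho^Db^m_k$, so
$$\rho^{uD}\leq b_k^m(\xi)\leq(D+1)^{ns}\lambda^2.$$
The left side is therefore at most $C\rho^{C-cu}=C\rho^{C-cJ-c|u-J|}$. Take for $J$ the integer part of a large multiple of $\ell$.
\end{proof}

\section{Removing the centre}\label{s.centre}

We now choose the section $\varsigma$ so that \eqref{e.ident} is close to a homomorphism at all scales at once. The random maps below are a version of the partitions of Calinescu, Karloff and Rabani \cite{CKR}. Naor and Tao \cite{NT} used such partitions to localize maximal inequalities in high dimensions.

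\begin{lemma}\label{section}
For every $r_0>0$ there is a random section $\varsigma$ such that, for all $x\in G_{j-1}$ and $y\in G_j$,
$$\E\,|\zeta(x,y)|^{1/4}\leq Cd^C\max(|y|,r_0)^{1/4}.$$
\end{lemma}

\begin{proof}
If $j=1$ then $\zeta(x,y)=y$, so let $j\geq2$. Give $G_{j-1}$ the quotient norm $|x|=\min\{|y|:\bar y=x\}$ and the metric $\dist(x,x')=|x^{-1}x'|$. Fix a Borel section $\iota$ with $|\iota(x)|=|x|$. The measure of a ball of radius $r$ is proportional to $r^Q$, where $1\leq Q\leq Cd^C$. Let $R=100Q^2$, and let $i_0$ be the least integer with $R^{i_0}\geq r_0$.

For $i>i_0$ take independent Poisson processes of unit intensity on $G_{j-1}\times(0,\infty)$. Among the points of the $i$-th process lying over the ball $\mathcal B(x,R^i)$, take the lowest, and call its first coordinate $\phi_i(x)$. If $\dist(x,x')\leq5R^{i-1}$, then
\begin{equation}\label{e.meet}
\mathbb P\big(\phi_i(x)=\phi_i(x')\big)=\frac{|\mathcal B(x,R^i)\cap\mathcal B(x',R^i)|}{|\mathcal B(x,R^i)\cup\mathcal B(x',R^i)|}\geq\Big(\frac{R-5}{R+5}\Big)^Q\geq1-R^{-1/2}.
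\end{equation}

Define the path of $x$ by $x_{i_0}=x$ and $x_i=\phi_i(x_{i-1})$, and put
$$\Lambda_i(x)=\iota(x_i^{-1}x_{i-1})\,\iota(x_{i-1}^{-1}x_{i-2})\cdots\iota(x_{i_0+1}^{-1}x_{i_0}).$$
This is a lift of $x_i^{-1}x$ with $|\Lambda_i(x)|\leq2R^i$. Suppose $\dist(x,x')\leq R^l$ with $l\geq i_0$. Then $\dist(x_{i-1},x'_{i-1})\leq5R^{i-1}$ for all $i>l$, and paths that have met stay together. By \eqref{e.meet} and independence,
\begin{equation}\label{e.tail}
\mathbb P(x_{l+v}\neq x'_{l+v})\leq R^{-v/2},\qquad v\geq0.
\end{equation}
In particular the paths of $x$ and $e$ almost surely meet. From then on $\Lambda_i(e)^{-1}\Lambda_i(x)$ is a lift of $x$ that does not depend on $i$. Call it $\varsigma(x)$, and put $\varsigma(x)=\iota(x)$ on the remaining null event.

Now let $x'=x\bar y$, and let $l$ be the least integer with $R^l\geq\max(|y|,r_0)$. If $i>l$ and $x_i=x_i'$, then almost surely $\zeta(x,y)=\Lambda_i(x')^{-1}\Lambda_i(x)y$, whose norm is at most $5R^i$. By \eqref{e.tail},
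\[\E\,|\zeta(x,y)|^{1/4}\leq\sum_{v\geq1}R^{-(v-1)/2}(5R^{l+v})^{1/4}\leq CR^{1/2}\max(|y|,r_0)^{1/4}.\qedhere\]
\end{proof}

Let $\bar\nu_k$ be the image of $\nu_k$ in $G_{j-1}$. It is the measure $\nu_k$ of that group, and it acts on functions on $H$ through the identification \eqref{e.ident}.

\begin{corollary}\label{descent}
There are an integer $1\leq J'\leq C\ell\log d$ and a random section such that, for $k\in\cK$, every form $q\geq B_{k+J'}$ and every $f\in L^2(H)$,
$$\Big(\E\,\big\|\big((\nu_k-\bar\nu_k)\Gamma_qf\big)^\xi\big\|^2\Big)^{1/2}\leq\beta\,2^{-|k+J'-k(B,\xi)|/8}\|f^\xi\|.$$
\end{corollary}

\begin{proof}
By \eqref{e.rep}, the function on the left is
$$x\longmapsto e^{-q(\xi)}\int\big(e^{i\xi(\zeta(x,y))}-1\big)f^\xi(x\bar y)\,d\nu_k(y).$$
It vanishes if $\xi=0$ on $Z$. Otherwise let $l=k(B,\xi)-1$. Then $|\xi_w|\leq\rho^{-l|w|}$ for all $w$. By Lemma \ref{norm}, $|\xi(z)|\leq C\rho^{-l}|z|$ whenever $\rho^{-l}|z|\leq\frac12$, and hence
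$$|e^{i\xi(z)}-1|^2\leq C(\rho^{-l}|z|)^{1/4}\qquad\text{for all }z\in Z.$$
On the support of $\nu_k$ we have $|y|\leq Cd\rho^k$. Use Lemma \ref{section} with $r_0=\rho^{\min\cK}$. Since $|f^\xi|$ is not random, Minkowski's inequality bounds the left side of the corollary by
$$Cd^C\rho^{(k-l)/8}e^{-q(\xi)}\|f^\xi\|.$$
Put $u=k+J'-k(B,\xi)$. Then $k-l=u+1-J'$ and $e^{-q(\xi)}\leq\min(1,\rho^{-u})$. It remains to choose $J'$ with $Cd^C2^{(1-J')/8}\leq\beta$.
\end{proof}

\section{Entropy inequalities}\label{s.entropy}

Let $\cD$ be the set of integrable functions on $H$ with values in $[0,1]$. Put
$$\varphi(u)=(u+\beta)\log(1+u/\beta)-u,\qquad\cH(g)=\int_H\varphi(g).$$
Then $\varphi(0)=0$, while $0\leq\varphi'\leq\ell$ and $0\leq\varphi''\leq1/\beta$ on $[0,1]$.

A \emph{segment} is a pair of forms $\tau=[q,q']$ with $q\leq q'$. To it we attach a number and a function, both nonnegative:
$$\Ent_\tau g=\cH(\Gamma_qg)-\cH(\Gamma_{q'}g),\qquad\Var_\tau f=\Gamma_{q'-q}\big((\Gamma_qf)^2\big)-(\Gamma_{q'}f)^2.$$
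By Plancherel's theorem,
\begin{equation}\label{e.var}
\int\Var_\tau f=\int\big(e^{-2q(\xi)}-e^{-2q'(\xi)}\big)\|f^\xi\|^2d\xi.
\end{equation}

\begin{lemma}\label{segment}
Let $f,g\in\cD$ and $\tau=[q,q']$. Let $\mu$ be a probability measure on $H$ and $\nu$ a real measure with $|\nu|\leq\mu$. Then
\begin{gather}
\Ent_\tau(\mu g)\leq\Ent_\tau g\leq\beta^{-1}\int\Var_\tau g,\label{e.data}\\
\int(g-2\Gamma_{2q}g-\beta)_+\leq6\Ent_{[0,q]}g,\label{e.excess}\\
|\langle\nu(\Gamma_{2q}-\Gamma_{2q'})f,g\rangle|\leq\Ent_\tau g+2\langle\Var_\tau f,\Gamma_{q'}\mu^*g+\beta\rangle.\label{e.cov}
\end{gather}
\end{lemma}

\begin{proof}
Let $v$ have law $\Gamma_{q'-q}$, and for $x\in H$ let $X=\Gamma_qg(xv)+\beta$. Then $\Ent_\tau g$ is the integral in $x$ of
\begin{equation}\label{e.gibbs}
\E X\log X-\E X\log\E X=\sup_Y\big(\E XY-\E X\log\E e^Y\big),
\end{equation}
where the supremum is over bounded random variables; this is the Gibbs variational formula. Thus $\Ent_\tau$ is convex. It is also invariant under translations, which proves the first inequality in \eqref{e.data}. The second follows from the convexity of $u^2/\beta-\varphi(u)$.

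For \eqref{e.cov}, let $F=\Gamma_q\nu f(xv)$, so that $|F|\leq1$. The inner product on the left is the integral in $x$ of $\E X(F-\E F)$. Apply \eqref{e.gibbs} with $Y=\pm(F-\E F)$. Since $e^Y\leq1+Y+2Y^2$ for $|Y|\leq2$, we have
$$\log\E e^Y\leq2\Var_\tau(\nu f)(x)\leq2\mu(\Var_\tau f)(x),$$
the last step by the Cauchy--Schwarz inequality. As $\E X=\Gamma_{q'}g(x)+\beta$, integration gives \eqref{e.cov}.

For \eqref{e.excess}, let $\Theta(u,u')=u\log(u/u')-u+u'$. This function is convex in $u'$ and satisfies $(u-2u')_+\leq6\Theta(u,u')$. If $v$ now has law $\Gamma_q$, a change of variables and Jensen's inequality give
\[\Ent_{[0,q]}g=\int\E\,\Theta\big(g(x)+\beta,\Gamma_qg(xv^{-1})+\beta\big)dx\geq\int\Theta(g+\beta,\Gamma_{2q}g+\beta).\qedhere\]
\end{proof}

A \emph{chain} is a finite sequence of segments $\tau_i=[q_i,q_i']$ with $q_i'\leq q_{i+1}$.

\begin{lemma}\label{chain}
Let $\tau_1,\dots,\tau_I$ be a chain, and let $f_1\leq\dots\leq f_I\leq f$ and $h$ belong to $\cD$. Then
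\begin{gather}
\sum_i\Ent_{\tau_i}f_i\leq\ell\int f,\qquad\sum_i\int\Var_{\tau_i}f_i\leq2\int f,\label{e.chain}\\
\sum_i\big\langle\Var_{\tau_i}f_i,(\Gamma_{q_i'}h-\beta)_+\big\rangle\leq\ell\int h.\label{e.carleson}
\end{gather}
\end{lemma}

\begin{proof}
By inserting segments, repeating functions and relabelling, we may assume that $\tau_i=[q_{i-1},q_i]$ with $q_0=0$. Put $f_0=0$. Then
$$\sum_i\Ent_{\tau_i}f_i\leq\sum_i\big(\cH(\Gamma_{q_{i-1}}f_i)-\cH(\Gamma_{q_{i-1}}f_{i-1})\big)\leq\ell\sum_i\int(f_i-f_{i-1}).$$
The same argument with $u^2$ in place of $\varphi(u)$ completes the proof of \eqref{e.chain}.

For \eqref{e.carleson} we use the walk \eqref{e.walk}, writing $\E$ for the integral over its $\sigma$-finite space. Set
$$W_i=\max_{i'\geq i}\big(\Gamma_{q_{i'}}h(x_{i'})-\beta\big)_+,\qquad A_i=\E\,\big(1-\Gamma_{q_i}f_i(x_i)\big)^2W_i.$$
Doob's weak type inequality gives $A_0=\E W_0\leq\int_\beta^1\frac{du}u\int h\leq\ell\int h$. The functions $f_i$ and $1-f_i$ have the same variance, and $W_i$ depends only on $x_i,\dots,x_I$. So the $i$-th term of \eqref{e.carleson} is at most
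$$\E\,\Var_{\tau_i}f_i(x_i)\,W_i=\E\,\big(1-\Gamma_{q_{i-1}}f_i(x_{i-1})\big)^2W_i-A_i\leq A_{i-1}-A_i,$$
because $f_{i-1}\leq f_i\leq1$ and $W_i\leq W_{i-1}$. Now sum in $i$.
\end{proof}

\begin{corollary}\label{square}
Let $b$ be a lacunary sequence of forms and $l\in\mathbb Z$. If $(f_k)_{k\in\cK}$ is increasing in $\cD$ with largest term $f$, then
$$\sum_{k\in\cK}\int2^{-c|k+l-k(b,\xi)|}\|f_k^\xi\|^2d\xi\leq C\int f.$$
\end{corollary}

\begin{proof}
Fix $i\in\mathbb Z$. Where $k(b,\xi)=k+i$ we have $e^{-2b_{k+i-2}(\xi)}-e^{-2b_{k+i}(\xi)}\geq e^{-1}-e^{-2}$. The segments $[b_{k+i-2},b_{k+i}]$ form two chains, according to the parity of $k$. Hence \eqref{e.var} and \eqref{e.chain} give
$$\sum_k\int_{\{k(b,\xi)=k+i\}}\|f_k^\xi\|^2d\xi\leq C\int f.$$
Multiply by $2^{-c|l-i|}$ and sum in $i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.proof}

The following statement is designed to pass from $G_{j-1}$ to $G_j$. All sums in $k$ are over $\cK$.

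\begin{proposition}\label{induction}
Let $0\leq j\leq s$ and $H=G_j\times\re^N$, and let $(q_k)$ be an increasing sequence of forms on $(\re^N)^*$.

\emph{(A)} For every $g\in\cD$ there is a function $h\geq0$ such that
$$\int h\leq C\ell\int g,\qquad\sum_k\int(\mu_k\Gamma_{q_k}g-h-C\beta)_+\leq C\ell^2\log d\int g.$$

\emph{(B)} Suppose that $\int a\omega\,d\sigma=0$. Let $(f_k)$ and $(g_k)$ be increasing sequences in $\cD$ whose largest terms $f$ and $g$ satisfy $\beta\int f\leq\int g$. Then
$$\Big|\sum_k\langle\nu_k\Gamma_{q_k}f_k,g_k\rangle\Big|\leq C\ell^3\log d\int g.$$
\end{proposition}

\begin{proof}
For $j=0$, $\mu_k$ is the identity, and in (B) we have $\nu_k=0$. In (A) take $h=(\sup_k\Gamma_{q_k}g-\beta)_+$. By \eqref{e.rota} with $p=1+1/\ell$,
$$\int h\leq\beta^{1-p}(1+\ell)^p\int g\leq C\ell\int g.$$

Let $j\geq1$ and assume the proposition for $j-1$ and all $N$. Take $J$ and $J'$ from Corollaries \ref{layer} and \ref{descent}, and set
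$$\tilde q_k=q_k+2B_{k+J'}.$$
This is an increasing sequence of forms on $V^*$. For any section, the induction hypothesis therefore applies to $\bar\mu_k\Gamma_{\tilde q_k}$ and $\bar\nu_k\Gamma_{\tilde q_k}$ on $G_{j-1}\times V$.

\medskip
\noindent\textbf{The segments.} Let $p_k=q_k$ in the proof of (A) and $p_k=q_k/2$ in the proof of (B). We cut $[p_k,p_k+B_{k+J'}]$ into consecutive segments. For $m=m_0,\dots,0$ in turn we take
\begin{align*}
\tau^-_{k,m}&=\big[\,p_k+B^{m+1}_{k+1},\ p_k+B^{m+1}_{k+1}+b^m_{k-2J}\,\big],\\
\tau^+_{k,m}&=\big[\,p_k+B^{m+1}_{k+1}+b^m_{k-2J},\ p_k+B^m_{k+1}\,\big],
\end{align*}
and we finish with $\tau_k=[p_k+B_{k+1},\,p_k+B_{k+J'}]$.

Call the segments $\tau^+_{k,m}$ and $\tau_k$ \emph{active}. Those with a given $k$ form a chain. There is also a second way to group them. For fixed $m$, the $\tau^+_{k,m}$ with $k$ in a residue class modulo $2J+1$ form a chain, ordered by $k$. So do the $\tau_k$ with $k$ in a residue class modulo $J'$. In this way the active segments split into at most
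\begin{equation}\label{e.count}
L=(m_0+1)(2J+1)+J'\leq C\ell\log d
\end{equation}
chains. For the remaining segments $\tau^-_{k,m}=[q,q']$, Corollary \ref{layer} gives
\begin{equation}\label{e.small}
\|\pi_\xi(\nu_k)\|\big(e^{-2q(\xi)}-e^{-2q'(\xi)}\big)\leq2\beta\,2^{-c|k-J-k(b^m,\xi)|},
\end{equation}
and the same holds for $\mu_k$.

\medskip
\noindent\textbf{Proof of (A).} By the first inequality in \eqref{e.data} and by \eqref{e.chain},
$$\sum_k\sum_{\tau\text{ active}}\Ent_\tau(\mu_kg)\leq L\ell\int g,$$
where the inner sum is over the segments with index $k$. By the second inequality in \eqref{e.data}, together with \eqref{e.var} and \eqref{e.small},
$$\sum_{k,m}\Ent_{\tau^-_{k,m}}(\mu_kg)\leq C(m_0+1)\|g\|_2^2\leq C\log d\int g.$$
Entropy is additive over consecutive segments. Applying \eqref{e.excess} to $\mu_k\Gamma_{q_k}g$ and the form $B_{k+J'}$, we get
\begin{equation}\label{e.A1}
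\sum_k\int\big(\mu_k\Gamma_{q_k}g-2\mu_k\Gamma_{\tilde q_k}g-\beta\big)_+\leq C\ell^2\log d\int g.
\end{equation}
By Corollary \ref{descent} there is a section for which the functions $e_k=(\mu_k-\bar\mu_k)\Gamma_{\tilde q_k}g$ satisfy $\sum_k\|e_k\|_2^2\leq C\beta^2\int g$. Moreover,
$$\mu_k\Gamma_{\tilde q_k}g\leq\bar\mu_k\Gamma_{\tilde q_k}g+\beta+e_k^2/\beta.$$
If $\bar h$ is the function given by the induction hypothesis for $\bar\mu_k\Gamma_{\tilde q_k}g$, then \eqref{e.A1} shows that (A) holds with $h=2\bar h$.

\medskip
\noindent\textbf{Proof of (B).} Write
$$\nu_k\Gamma_{q_k}=\bar\nu_k\Gamma_{\tilde q_k}+(\nu_k-\bar\nu_k)\Gamma_{\tilde q_k}+\sum_{\tau=[q,q']}\nu_k(\Gamma_{2q}-\Gamma_{2q'}),$$
the sum being over all segments with index $k$. The first term is covered by the induction hypothesis. By Corollaries \ref{descent} and \ref{square} and the Cauchy--Schwarz inequality, there is a section for which the second term contributes at most
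$$C\beta\Big(\int f\int g\Big)^{1/2}\leq C\int g.$$
By \eqref{e.small} and Corollary \ref{square}, the segments $\tau^-_{k,m}$ obey the same bound for each $m$, and so contribute at most $C\log d\int g$ in all.

By \eqref{e.cov} and $g_k\leq g$, the active segments contribute at most
\begin{equation}\label{e.B1}
\sum_k\sum_{\tau\text{ active}}\Big(\Ent_\tau g_k+2\langle\Var_\tau f_k,\Gamma_{q'}\mu_k^*g+\beta\rangle\Big).
\end{equation}
The entropies add up to at most $L\ell\int g$, by \eqref{e.chain}. For the other terms apply (A), which is now known for $j$, to $\mu_k^*$ with all forms equal to zero. It gives
$$\mu_k^*g\leq h+h_k+C\beta,\qquad\int h\leq C\ell\int g,\qquad\sum_k\int h_k\leq C\ell^2\log d\int g.$$
Since $\mu_k^*g\leq1$, we may take $h$ and $h_k$ in $\cD$. Then
$$\Gamma_{q'}\mu_k^*g+\beta\leq(\Gamma_{q'}h-\beta)_++(\Gamma_{q'}h_k-\beta)_++C\beta.$$
For the first term use \eqref{e.carleson} on each of the chains counted in \eqref{e.count}. For the second use \eqref{e.carleson} on the chain with $k$ fixed. For the third use \eqref{e.chain}. Altogether \eqref{e.B1} is at most
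\[L\ell\int g+2L\ell\int h+2\ell\sum_k\int h_k+CL\beta\int f\leq C\ell^3\log d\int g.\qedhere\]
\end{proof}

We now apply Proposition \ref{induction} with $j=s$ and $N=0$. Recall that a sublinear operator of restricted weak types $(p_0,p_0)$ and $(p_1,p_1)$, with constants $A_0$ and $A_1$, has norm at most $C_{p_0,p_1,p}A_0^{1-\vartheta}A_1^\vartheta$ on $L^p$, where $p_0<p<p_1$ and $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}$ \cite[Theorem 1.4.19]{Gr}. The bounds below are uniform in $\cK$.

\medskip
\noindent\textbf{The maximal function.} Let $g=1_E$ and $0<\lambda<1$. Part (A), with $\beta$ a small multiple of $\lambda$, gives
$$\big|\{\sup_k\mu_k1_E>\lambda\}\big|\leq C\log d\,\frac{\log^2(2/\lambda)}\lambda|E|\leq C_p\log d\,\lambda^{-p}|E|$$
for every $p>1$. By interpolation,
\begin{equation}\label{e.max}
\big\|\sup_k\mu_k|f|\big\|_p\leq C_p(\log d)^{1/p}\|f\|_p.
\end{equation}
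For $\rho=2$ and $\omega=1$ we have $Mf\leq C\sup_{k\in\mathbb Z}\mu_k|f|$. This proves \eqref{e.M}.

\medskip
\noindent\textbf{Bounded kernels.} Suppose $\int a\omega\,d\sigma=0$, and let $S_*f=\max_{l\in\cK}|\sum_{k\geq l}\nu_kf|$. For $f=1_E$ let $l(x)$ be an index attaining the maximum. Let $F$ be either of the two parts of $\{S_*1_E>\lambda\}$ on which the selected sum has constant sign. The functions $g_k=1_{\{x\in F:\,l(x)\leq k\}}$ increase to $1_F$, and
$$\lambda|F|\leq\Big|\sum_k\langle\nu_k1_E,g_k\rangle\Big|=\Big|\sum_k\langle\nu_k^*g_k,1_E\rangle\Big|.$$
If $0<|F|\leq|E|$, apply (B) to the first sum with $\beta=|F|/(2|E|)$. If $|E|<|F|$, apply it to the second with $\beta=|E|/(2|F|)$. In both cases
$$\lambda|F|\leq C\log d\,\min(|E|,|F|)\Big(1+\Big|\log\frac{|E|}{|F|}\Big|\Big)^3\leq C_p\log d\,|E|^{1/p}|F|^{1-1/p}.$$
This is restricted weak type $(p,p)$ for every $1<p<\infty$. Hence
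\begin{equation}\label{e.sing}
\|S_*f\|_p\leq C_p\log d\,\|f\|_p.
\end{equation}

\medskip
\noindent\textbf{Kernels in $L\log L$.} We may assume that $\Omega$ is real. Let $\Sigma_0=\{|\Omega|\leq1\}$ and $\Sigma_i=\{2^{i-1}<|\Omega|\leq2^i\}$ for $i\geq1$. The functions $\Omega_i=\Omega1_{\Sigma_i}-\int_{\Sigma_i}\Omega\,d\sigma$ have mean value zero and add up to $\Omega$. For a fixed $i$ put
$$\kappa_i=\|\Omega_i\|_1+2^{-i},\qquad\omega=\frac{|\Omega_i|+2^{-i}}{\kappa_i},\qquad a=\frac{\Omega_i}{\kappa_i\omega},\qquad\rho=4^{i+1}.$$
Then $\omega$ is a probability density, $\omega\leq\rho$ and $|a|\leq1$. An interval $(\epsilon,R)$ consists of complete intervals $[\rho^{k-1},\rho^k]$ and at most two incomplete ones. By \eqref{e.max} and \eqref{e.sing}, and letting $\cK$ increase to $\mathbb Z$, the operator $T_*$ built from $\Omega_i$ has norm at most $C_p\kappa_i\log\rho\,\log d$. Finally,
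$$\sum_{i\geq0}(i+1)\kappa_i\leq C(\|\Omega\|_{L\log L(S^{n-1})}+1),$$
and \eqref{e.T} follows.

\section{Sharpness in the one dimensional case}\label{s.sharp}

Let $n=1$, choose $X\neq0$ in $\mathfrak g$, and let $\gamma(t)=\exp(P(t)X)$ with $P$ a real polynomial. The operators act separately on each coset of the closed subgroup $\exp(\re X)$, so their norms are the same as for $G=\re$.

For $K(t)=1/t$, the $L^p$ norm of $T_{\epsilon,R}$ is at least the supremum of its multiplier, hence at least $|\int_{\epsilon<|t|<R}e^{iP(t)}dt/t|$. Parissis \cite{P} constructed polynomials of degree at most $d$ for which the principal value of this integral has modulus at least $c\log d$. So \eqref{e.T} is sharp.

For the maximal function take $P(t)=\sum_{i=1}^d(1-t)^i/i$. When $1/d\leq t\leq1$,
$$0\leq\log\frac1t-P(t)\leq\frac1{dt}\leq1.$$
Let $f=1_{[-1,2]}$ and $x=\log r$, where $2/d\leq r\leq1$. Then $x+P(t)\in[-1,2]$ for all $t\in[r/2,r]$, so $Mf(x)\geq\frac12$. These points $x$ fill an interval of length $\log(d/2)$. Therefore
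$$\|Mf\|_p\geq\frac12\Big(\frac{\log(d/2)}3\Big)^{1/p}\|f\|_p,$$
and \eqref{e.M} is sharp as well. This completes the proof of Theorem \ref{main}.

\end{document}
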